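\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fusion}[3]{\binom{#3}{#1\ \ #2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large A Short Proof of the Fusion Rules\\ for the Charge Conjugation Orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Abe's theorem determining all fusion rules of the
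charge conjugation orbifold. It uses neither the fusion rules of the free bosonic
orbifold nor tensor categories.
\end{abstract}

\section{Introduction}

Let $L=\Z\alpha$ be the even lattice with $\la\alpha,\alpha\ra=2k$, $k\geq1$, and let
$\theta$ be the involution of the lattice vertex operator algebra $V_L$ that lifts
$-1$. Its fixed points form the charge conjugation orbifold $V_L^+$. By \cite{DN},
$V_L^+$ has $k+7$ irreducible modules, of which $k+3$ lie in $V_L$-modules
(untwisted type) and four lie in $\theta$-twisted $V_L$-modules (twisted type). Their
fusion rules go back in physics to \cite{DVVV} and were determined rigorously by Abe
\cite[Theorem 3.4]{A2}. In this paper we give a new proof of the whole of Abe's
theorem, for every $k$.

Two approaches to the theorem are known. Abe restricts intertwining operators to the
free bosonic orbifold $M(1)^+$. He had computed the fusion rules of $M(1)^+$ in a
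separate paper \cite{A1}, from Virasoro decompositions and Frenkel--Zhu bimodules.
The resulting upper bounds are examined case by case, and further computations are
needed where they are not sharp. The extension to higher rank in \cite{ADL} also rests
on \cite{A1}. The second approach compares a fixed point algebra $V^G$ with the larger
algebra $V$. Intertwining operators for $V$ give intertwining operators for $V^G$
(see \cite{T}), and the difficulty is to show that, once twisted modules are allowed,
there are no others. Results of this kind are proved in \cite{Mc,DLin,JS}, see in
particular \cite[Section 4]{JS}, and the categorical method is applied to $V_L^+$ in
\cite{GLM}. Related lifting results are in \cite{Y,G}. This approach requires finiteness
theorems for the subalgebra and the associativity of its intertwining operators, which
is part of the Huang--Lepowsky tensor category theory.

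We make the comparison with $V_L$ directly from the Jacobi identity, as follows.
Let $\Y$ be an intertwining operator for $V_L^+$ among three untwisted or twisted
$V_L$-modules, which we place at the points $1,0,\infty$ of the projective line.
Nothing is assumed about how $\Y$ behaves with respect to the $(-1)$-eigenspace $V_L^-$.
But for $a,b\in V_L^-$ the coefficients of $Y(a,x-y)b$ lie in $V_L^+$. Hence the
correlation function with $a$ inserted at $x$ and $b$ at $y$ exists as a formal series in
$x-y$, with coefficients rational in $y$. After the poles are cleared, the $n$-th
coefficient is a polynomial whose degree is at most a constant minus $n$. So the series
terminates, and the correlation function is algebraic (Lemma \ref{poly}).

Its exponents at infinity then show that $\Y=0$ unless the number of twisted modules is
even. In the even case we may expand the function with $x$ and $y$ near two different
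points. This defines two commuting involutions, whose joint eigenspaces are spaces of
(twisted) intertwining operators for $V_L$. These have dimension at most one, and all
fusion rules for $V_L^+$, signs included, follow from the way $\theta$ permutes them.

Apart from the basic formal calculus, we quote three results, all of which precede
\cite{A2} and are used there too: the lattice vertex operators and their Jacobi
identities \cite{FLM}, the list of irreducible modules \cite{DN}, and the symmetry of
fusion rules \cite{FHL,HL}. The nonzero intertwining operators we use are those of
\cite{DL} and \cite{A2}, and the computation of the twisted contragredient modules
follows \cite{A2}. The functionals of Section \ref{sfun} are the usual three-point
conformal blocks (cf.\ \cite{HL,NT}). Lemma \ref{poly} is an elementary instance of the
principle of Hironaka and Matsumura \cite{HM} that formal functions along a
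sufficiently positive subvariety are rational; here the subvariety is the diagonal of
$\mathbb{P}^1\times\mathbb{P}^1$. What is new, as far as we know, is its use in Section
\ref{sdec} to decompose intertwining operators.

Section \ref{smod} fixes conventions, Section \ref{slat} describes the modules and the
known intertwining operators, and Section \ref{sfun} rewrites the Jacobi identity in
terms of functionals. Section \ref{sdec} proves the decomposition. The main theorem
(Theorem \ref{main}) is stated in Section \ref{smain}. It is proved in Section
\ref{sunt} when the first module is of untwisted type, and completed in Section
\ref{stw}.

\section{Preliminaries}

This section collects known material in the form in which we need it. We write $\N$ for
the nonnegative integers, and identify the signs $\pm$ with $\pm1$.

\subsection{Modules, intertwining operators and fusion rules}\label{smod}

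Let $V$ be a vertex operator algebra with an involution $\theta$, and let $V^\pm$ be the
eigenspaces of $\theta$. We say that a $V$-module has \emph{twist} $0$ and that a
$\theta$-twisted $V$-module has \emph{twist} $1/2$. On a module of twist $\nu$ the powers of
$z$ in $Y(a,z)=\sum a_nz^{-n-1}$ lie in $\nu(a)+\Z$, where $\nu(a)=0$ for $a\in V^+$ and
$\nu(a)=\nu$ for $a\in V^-$.

Let $M_1$ have twist $0$, and let $M_2,M_3$ have twist $\nu$. An \emph{intertwining
operator for $V$} of type $\fusion{M_1}{M_2}{M_3}$ is a linear map
$\Y:M_1\otimes M_2\to M_3\{z\}$ satisfying lower truncation,
$\frac{d}{dz}\Y(u,z)=\Y(L(-1)u,z)$, and, for $a\in V^\pm$,
\begin{multline}\label{jac}
\Delta_1\,Y(a,z_1)\Y(u,z_2)-\Delta_2\,\Y(u,z_2)Y(a,z_1)\\
=z_2^{-1}\delta\Bigl(\frac{z_1-z_0}{z_2}\Bigr)
\Bigl(\frac{z_1-z_0}{z_2}\Bigr)^{-\nu(a)}\Y(Y(a,z_0)u,z_2).
\end{multline}
Here $\Delta_1=z_0^{-1}\delta(\frac{z_1-z_2}{z_0})$ and
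$\Delta_2=z_0^{-1}\delta(\frac{z_2-z_1}{-z_0})$.

The Jacobi identity of a module of twist $\nu$ is the case $M_1=V$, $\Y=Y$. We use three
of its standard consequences. If $a,b\in V^-$, $c\in V^+$, and $N\in\N$ satisfies
$t^NY(a,t)b\in V[[t]]$, then
\begin{gather}
(x-y)^NY(a,x)Y(b,y)=(x-y)^NY(b,y)Y(a,x),\label{loc}\\
\bigl((x-y)^NY(a,x)Y(b,y)\bigr)\big|_{x=y+t}=t^N\,Y(Y(a,t)b,y),\label{ass}\\
[c_m,Y(b,y)]=\sum_{j\geq0}\binom{m}{j}y^{m-j}\,Y(c_jb,y).\label{com}
\end{gather}
They are obtained by applying $\Res_{z_0}z_0^N$, $\Res_{z_1}z_1^{\nu}z_0^N$ and
$\Res_{z_0}\Res_{z_1}z_1^m$ respectively. Powers of $y+t$ are always expanded in
nonnegative powers of $t$.

Intertwining operators among $V^+$-modules $W^1,W^2,W^3$ are defined in the same way,
with $a\in V^+$ only. They form a space $I_{V^+}\fusion{W^1}{W^2}{W^3}$, whose dimension is
the \emph{fusion rule} $N_{W^1W^2}^{W^3}$. We write $W'$ for the graded dual of $W$, with
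its contragredient module structure. We have $W''\cong W$, and $W'$ is irreducible if $W$
is \cite{FHL}.

\begin{pro}[\cite{FHL,HL}]\label{sym}
$N_{W^1W^2}^{W^3}=N_{W^2W^1}^{W^3}=N_{W^1(W^3)'}^{(W^2)'}$.
\end{pro}

\subsection{The vertex operator algebra $V_L^+$ and its irreducible modules}\label{slat}

Put $h=\alpha/\sqrt{2k}$ and $\lambda_r=r\alpha/2k$, so that the dual lattice is
$L^\circ=\{\lambda_r\mid r\in\Z\}$. The Fock spaces
\[
M(1,\lambda)=\C[h(-1),h(-2),\dots]\,e_\lambda,\qquad
M(1)(\theta)=\C[h(-\tfrac12),h(-\tfrac32),\dots]
\]
are irreducible under operators $h(n)$, with $n\in\Z$ and $n\in\frac12+\Z$ respectively.
Here $h(n)=n\,\partial/\partial h(-n)$ for $n>0$, and $h(0)=\la h,\lambda\ra$ on
$M(1,\lambda)$. Let $V_{L^\circ}=\bigoplus_{\lambda\in L^\circ}M(1,\lambda)$. The involution
$\theta$ of $V_{L^\circ}$ and of $M(1)(\theta)$ anticommutes with every $h(n)$, and satisfies
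$\theta e_\lambda=e_{-\lambda}$ and $\theta1=1$. We also write $h$ for the vector $h(-1)e_0$.

For $u\in V_{L^\circ}$, let $\Y^\circ(u,z)$ and $\Y^\theta(u,z)$ be the vertex operators of
\cite{FLM} on $V_{L^\circ}$ and on $M(1)(\theta)$. For $u=h$ both equal $\sum h(n)z^{-n-1}$,
and
\begin{gather*}
\Y^\circ(e_\lambda,z)=\Xi(\lambda,z)\,e_\lambda z^{\lambda(0)},\qquad
\Y^\theta(e_\lambda,z)=2^{-\la\lambda,\lambda\ra}z^{-\la\lambda,\lambda\ra/2}\,\Xi(\lambda,z),\\
\Xi(\lambda,z)=\exp\Bigl(\sum_{n>0}\frac{\lambda(-n)}{n}z^n\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{\lambda(n)}{n}z^{-n}\Bigr),
\end{gather*}
where $\lambda(n)=\la h,\lambda\ra h(n)$ and $e_\lambda e_\mu=e_{\lambda+\mu}$.

\begin{thm}[{\cite[Chapters 8 and 9]{FLM}}]\label{flm}
Let $\Y^*$ be $\Y^\circ$ or $\Y^\theta$. Then $\Y^*$ has the $L(-1)$-derivative property, and
$\theta\Y^*(u,z)\theta=\Y^*(\theta u,z)$. For $a\in M(1,\beta)$ and $u\in M(1,\lambda)$ with
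$\beta\in L$ and $\lambda\in L^\circ$, the expression
\[
\Delta_1\,\Y^*(a,z_1)\Y^*(u,z_2)-(-1)^{\la\beta,\lambda\ra}\Delta_2\,\Y^*(u,z_2)\Y^*(a,z_1)
\]
equals $z_2^{-1}\delta(\frac{z_1-z_0}{z_2})\Y^\circ(\Y^\circ(a,z_0)u,z_2)$ in the first case,
and in the second case it equals
\[
\frac12\sum_{j=0,1}z_2^{-1}\delta\Bigl((-1)^j\frac{(z_1-z_0)^{1/2}}{z_2^{1/2}}\Bigr)
\Y^\theta(\Y^\circ(\theta^ja,z_0)u,z_2).
\]
\end{thm}

For $r\in\Z/2k\Z$ put $V_r=V_{\lambda_r+L}=\bigoplus_{m\in\Z}M(1,\lambda_r+m\alpha)$. From now
on $V$ is the vertex operator algebra $V_0=V_L$, with $Y=\Y^\circ$ and $\vac=e_0$. Each $V_r$
is an irreducible $V$-module. For $\tau=\pm$, let $F_\tau$ be the irreducible
$\theta$-twisted module with underlying space $M(1)(\theta)$ and
\[
Y(a,z)=\tau^m\,\Y^\theta(a,z)\qquad(a\in M(1,m\alpha)).
\]
In the notation of \cite{DN,A2}, $F_+=V_L^{T_1}$, $F_-=V_L^{T_2}$ and $V_k=V_{\alpha/2+L}$.

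The map $\theta$ is a $V^+$-isomorphism $V_r\to V_{-r}$. It preserves $V_0$, $V_k$, $F_+$ and
$F_-$. We call these four modules \emph{stable}, and write $M^\pm$ for the eigenspaces of
$\theta$ in a stable module $M$.

\begin{thm}[\cite{DN}]\label{dn}
The modules $V_0^\pm$, $V_k^\pm$, $V_r$ $(0<r<k)$ and $F_+^\pm$, $F_-^\pm$ are irreducible and
pairwise inequivalent $V^+$-modules, and every irreducible $V^+$-module is isomorphic to
one of them.
\end{thm}

The lowest weight spaces of $F_\tau^+$ and $F_\tau^-$ are $\C1$ and $\C h(-\frac12)1$, of
weights $1/16$ and $9/16$. The vector $E=e_\alpha+e_{-\alpha}\in V^+$ is primary of weight
$k$, and the formula for $\Y^\theta(e_{\pm\alpha},z)$ gives, on $F_\tau$,
\begin{equation}\label{top}
E_{k-1}1=2^{1-2k}\tau\cdot1,\qquad
E_{k-1}h(-\tfrac12)1=2^{1-2k}(1-4k)\tau\cdot h(-\tfrac12)1.
\end{equation}

Next we recall the intertwining operators of \cite{DL} and \cite{A2}. For
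$0\leq r,s<2k$ put $r\cdot V_s=V_{r+s}$ and $r\cdot F_\tau=F_{(-1)^r\tau}$. For
$u\in M(1,\lambda_r+m\alpha)$ define
\[
\Y_{r,M}(u,z)v=
\begin{cases}
(-1)^{rn}\,\Y^\circ(u,z)v&\text{if $M=V_s$ and $v\in M(1,\lambda_s+n\alpha)$,}\\
((-1)^r\tau)^m\,\Y^\theta(u,z)v&\text{if $M=F_\tau$ and $v\in M$.}
\end{cases}
\]

\begin{lem}\label{exist}
$\Y_{r,M}$ is a nonzero intertwining operator for $V$ of type $\fusion{V_r}{M}{r\cdot M}$. If
$V_r$ and $M$ are stable, then
$\theta\Y_{r,M}(u,z)v=\kappa(r,M)\,\Y_{r,M}(\theta u,z)\theta v$, where
\[
\kappa(0,M)=\kappa(k,V_0)=1,\qquad\kappa(k,V_k)=(-1)^k,\qquad\kappa(k,F_\tau)=(-1)^k\tau.
\]
\end{lem}

\begin{proof}
For $a\in M(1,j\alpha)$, the sign $(-1)^{\la\beta,\lambda\ra}$ in Theorem \ref{flm} is
$(-1)^{rj}$. Multiply the identity of that theorem by $(-1)^{rn}$ in the first case and by
$((-1)^r\tau)^{m+j}$ in the second. Written in terms of $Y$ and $\Y_{r,M}$, it no longer
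contains this sign, so it extends linearly to all $a\in V$. For $a\in V^\pm$ it is
\eqref{jac}. The values of $\kappa$ follow because $\theta$ replaces the index $m$ by $-m$ if
$r=0$ and by $-m-1$ if $r=k$, and acts likewise on the index $n$ if $s=0$ or $s=k$.
\end{proof}

\subsection{Invariant functionals}\label{sfun}

Let $M_1,M_2,M_3$ be modules for $V$ of arbitrary twists $\nu_1,\nu_2,\nu_3$. We attach them
to the points $1,0,\infty$, with local parameters
\[
x_1=x-1,\qquad x_2=x,\qquad x_3=x^{-1},
\]
and define $y_p$ from $y$ in the same way. Put $X=M_1\otimes M_2\otimes M_3'$. For $a\in V$
define series of operators on $X$ by
\[
a^{(1)}(x)=Y(a,x_1)\otimes1\otimes1,\quad a^{(2)}(x)=1\otimes Y(a,x)\otimes1,\quad
a^{(3)}(x)=1\otimes1\otimes Y(a,x)^{\mathsf T},
\]
where ${\mathsf T}$ is the transpose. For $w\in X$, the series $a^{(p)}(x)w$ lies in
$X((x_p))$ if $a\in V^+$, and in $x_p^{\nu_p}X((x_p))$ if $a\in V^-$. Identities \eqref{loc}
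and \eqref{ass} hold for each of the three families, and operators from different families
commute.

Let $A=\C[x,x^{-1},(x-1)^{-1}]$, and let $\iota_p:A\to\C((x_p))$ be Laurent expansion. When
\begin{equation}\label{even}
\nu_1=0\quad\text{and}\quad\nu_2=\nu_3=\nu,
\end{equation}
we also put $B=x^\nu A$, and define $\iota_p$ on $B$ by expanding $x^\nu$ as $(1+x_1)^\nu$,
$x_2^\nu$ and $x_3^{-\nu}$. Each $\iota_p$ is injective.

\begin{dfn}
Let $c\in V^+$. A functional $\phi\in X^*$ is \emph{$c$-invariant} if for each $w\in X$ there
is $g\in A$ with $\phi(c^{(p)}(x)w)=\iota_pg$ for $p=1,2,3$. Under \eqref{even} we make the
same definition for $c\in V^-$, with $g\in B$. We let $\I$ be the space of functionals that
are $c$-invariant for all $c\in V^+$. We call $\phi$ \emph{$V$-invariant} if it is
$c$-invariant for all $c\in V^+\cup V^-$.
\end{dfn}

Let $\Res_p$ be the residue at the $p$-th point, so that $\Res_3$ is minus the coefficient of
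$x^{-1}$. Three series $s_p\in\C((x_p))$ are the expansions of one element of $A$ if and only
if $\sum_p\Res_p(\iota_pf)s_p=0$ for all $f\in A$. (Necessity is the residue theorem. For
sufficiency, subtract the element of $A$ with the same polar parts at $1$ and $0$ and the
same polynomial part at $\infty$, and test with $f=x^n$, $x^{-n}$, $(x-1)^{-n}$ for $n\in\N$,
in this order.) Multiplication by $x^\nu$ gives the same criterion for $B$. Hence $\phi$ is
$c$-invariant if and only if
\begin{equation}\label{res}
\phi\circ\gamma(c,f)=0,\qquad\text{where }\ \gamma(c,f)=\sum_p\Res_p\,(\iota_pf)\,c^{(p)}(x),
\end{equation}
for all $f\in A$ if $c\in V^+$, or all $f\in B$ if $c\in V^-$.

For $\Y\in I_{V^+}\fusion{M_1}{M_2}{M_3}$ and homogeneous $u,v,v'$, the series
$\la v',\Y(u,z)v\ra$ is a multiple of $z^{\wt v'-\wt u-\wt v}$. So the functional
$\phi_\Y(u\otimes v\otimes v')=\la v',\Y(u,1)v\ra$ is well defined and determines $\Y$. For
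$\phi=\phi_\Y$ and $f=x^m(x-1)^n$, equation \eqref{res} is the coefficient of
$z_0^{-n-1}z_1^{-m-1}$ in \eqref{jac} at $z_2=1$. We therefore have an injection
\begin{equation}\label{inj}
I_{V^+}\fusion{M_1}{M_2}{M_3}\longrightarrow\I,\qquad\Y\mapsto\phi_\Y,
\end{equation}
and $\phi_\Y$ is $V$-invariant if $\Y$ is an intertwining operator for $V$.

\section{Fusion rules for $V_L^+$}

We first decompose $\I$ into spaces of $V$-invariant functionals (Section \ref{sdec}). After
stating the main theorem (Section \ref{smain}), we compute these spaces and read off the
fusion rules (Sections \ref{sunt} and \ref{stw}).

\subsection{Decomposition of invariant functionals}\label{sdec}

We keep the notation of Section \ref{sfun}. The twists are arbitrary in the first lemma.

\begin{lem}\label{poly}
Let $\phi\in\I$, $w\in X$ and $a,b\in V^-$, and let $N\in\N$ satisfy $t^NY(a,t)b\in V[[t]]$.
For $l\in\N$ put $R(x)=(x-1)^{2l+2\nu_1}x^{2l+2\nu_2}$, and let
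$\rho_p(x)\in\C((x_p^{1/2}))$ be a square root of $\iota_pR$. If $l$ is large, the three series
\[
P_p(x,y)=\rho_p(x)\rho_p(y)\,(x-y)^N\phi\bigl(a^{(p)}(x)b^{(p)}(y)w\bigr)\qquad(p=1,2,3)
\]
are equal to one and the same polynomial $P(x,y)\in\C[x,y]$.
\end{lem}

\begin{proof}
By \eqref{loc}, the powers of both $x_p$ and $y_p$ in $P_p$ are bounded below. For $p=1,2$
they are integers. So for large $l$ we have
\begin{equation}\label{shape}
P_1\in\C[[x_1,y_1]],\qquad P_2\in\C[[x_2,y_2]],\qquad P_3\in(xy)^d\,\C[[x^{-1},y^{-1}]]
\end{equation}
for some $d\in\nu_1+\nu_2+\nu_3+\Z$. By \eqref{ass},
\[
P_p(y+t,y)=\rho_p(y+t)\rho_p(y)\cdot\phi\bigl((t^NY(a,t)b)^{(p)}(y)\,w\bigr).
\]
Both factors on the right are expansions of elements of $A[[t]]$, written in the variable
$y$, that do not depend on $p$. For the first factor this element is
\[
R(y)\Bigl(1+\frac{t}{y-1}\Bigr)^{l+\nu_1}\Bigl(1+\frac ty\Bigr)^{l+\nu_2}.
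\]
For the second it exists because $t^NY(a,t)b\in V^+[[t]]$ and $\phi\in\I$. Thus there are
$f_n\in A$ such that
\[
P_p(y+t,y)=\sum_{n\geq0}(\iota_pf_n)(y)\,t^n\qquad(p=1,2,3).
\]
By \eqref{shape} for $p=1,2$, the function $f_n$ has no pole at $1$ or $0$, so it is a
polynomial. By \eqref{shape} for $p=3$, its degree is at most $2d-n$. Hence $f_n=0$ for
$n>2d$, and $P(x,y)=\sum_nf_n(y)(x-y)^n$ is a polynomial with $P_p(y+t,y)=P(y+t,y)$.

It follows that $P_p=P$. Indeed, for $p=2,3$ each homogeneous component of $P_p-P$ is a
finite sum $\sum_ic_ix^iy^{m-i}$. The substitution preserves total degree and turns this
sum into $y^m\sum_ic_i(1+t/y)^i$, which is zero only if all $c_i$ are. For $p=1$ use
$x_1,y_1$ in place of $x,y$.
\end{proof}

The next lemma moves a vertex operator of $V^-$ from one point to another.

\begin{lem}\label{move}
Assume \eqref{even}, and let $\phi\in\I$ and $p,q\in\{1,2,3\}$. There is a unique
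$T_{qp}\phi\in X^*$ with the following property: for all $b\in V^-$ and $w\in X$, the series
\[
\phi\bigl(b^{(p)}(y)w\bigr)\qquad\text{and}\qquad(T_{qp}\phi)\bigl(b^{(q)}(y)w\bigr)
\]
are the images under $\iota_p$ and $\iota_q$ of a single element of $B$. Moreover
$T_{qp}\phi=T_{pq}\phi$, and this functional lies in $\I$.
\end{lem}

\begin{proof}
\emph{Uniqueness.} By the Heisenberg relations, for each $p$ there are scalar multiples
$\xi,\xi'$ of two coefficients of $h^{(p)}(x)$ with $[\xi,\xi']=1$. Since
$w=\xi\xi'w-\xi'\xi w$, we obtain:
\begin{equation}\label{span}
\text{for each $p$, the coefficients of the series $h^{(p)}(x)w$, $w\in X$, span $X$.}
\end{equation}
Uniqueness follows from \eqref{span} and the injectivity of $\iota_p$.

\emph{Existence.} In Lemma \ref{poly} take $\rho_p=\iota_p\rho$ with
$\rho(x)=(x-1)^lx^{l+\nu}$, and put
\[
G(x,y)=\frac{P(x,y)}{\rho(x)\rho(y)(x-y)^N}.
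\]
Division in the field $\C((x_q^{1/2}))((y_q^{1/2}))$ shows that
$\phi(a^{(q)}(x)b^{(q)}(y)w)$ is obtained by expanding $G$ in powers of $y_q$, with
coefficients in $B$, and then applying $\iota_q$ to these coefficients. By \eqref{span}, there
is therefore for each $q$ a bilinear map
\[
\Phi_q:V^-\times X\to B\qquad\text{with}\qquad\iota_q\Phi_q(a,w)=\phi\bigl(a^{(q)}(x)w\bigr),
\]
and $\Phi_q(a,b^{(q)}(y)w)$ is the expansion of $G$ in powers of $y_q$. In particular
$T_{qq}\phi=\phi$. By \eqref{loc}, the same argument shows that $\Phi_p(b,a^{(p)}(x)w)$, with
values written in the variable $y$, is the expansion of the same $G$ in powers of $x_p$.

Now let $p\neq q$. Then $x-y$ is a unit of $\C[[x_p,y_q]][x_p^{-1},y_q^{-1}]$, so the expansion
of $G$ in both $x_p$ and $y_q$ does not depend on the order in which it is made. That is,
\begin{equation}\label{cross}
\iota_p\Phi_q\bigl(a,b^{(q)}(y)w\bigr)=\iota_q\Phi_p\bigl(b,a^{(p)}(x)w\bigr),
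\end{equation}
where $\iota_p$ acts on the variable $x$ and $\iota_q$ on $y$. Write $\xi=C\,h^{(p)}(x)$ and
$\xi'=C'h^{(p)}(x)$, where $C$ and $C'$ each extract a multiple of one coefficient of a series
in $x_p$. Define
\[
\psi(w)=C\,\iota_p\Phi_q(h,\xi'w)-C'\iota_p\Phi_q(h,\xi w).
\]
Since $\xi$ and $\xi'$ commute with $b^{(q)}(y)$, equation \eqref{cross} with $a=h$ gives
\[
\psi\bigl(b^{(q)}(y)w\bigr)=\iota_q\Phi_p(b,\xi\xi'w-\xi'\xi w)=\iota_q\Phi_p(b,w).
\]
So $T_{qp}\phi=\psi$ has the required property.

\emph{Symmetry.} The left and right sides of \eqref{cross} are the values of $T_{pq}\phi$ and
$T_{qp}\phi$ on $a^{(p)}(x)b^{(q)}(y)w$. By \eqref{span}, the two functionals are equal.

\emph{Invariance.} Let $\gamma=\gamma(c,f)$ with $c\in V^+$ and $f\in A$. By \eqref{com}, for
every $p$,
\[
\gamma\,b^{(p)}(y)w=b^{(p)}(y)\gamma w+
\sum_{j\geq0}\frac{(\iota_p\partial^jf)(y)}{j!}\,(c_jb)^{(p)}(y)w.
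\]
(For $p=3$ the sign in $\Res_3$ cancels the sign caused by transposition.) Hence
$\phi(\gamma\,b^{(p)}(y)w)$ and $\psi(\gamma\,b^{(q)}(y)w)$ are expansions of the same element of
$B$. The first series is zero by \eqref{res}, so the second is zero too. Thus
$\psi\circ\gamma=0$ by \eqref{span}, and $\psi\in\I$.
\end{proof}

Under \eqref{even}, and for signs $\sigma_2,\sigma_3$, let $\I(\sigma_2,\sigma_3)\subset\I$ be the
space of functionals that become $V$-invariant when the action of $V^-$ on $M_p$ is
multiplied by $\sigma_p$ for $p=2,3$.

\begin{pro}\label{dec}
{\rm(1)} If an odd number of the modules $M_1,M_2,M_3$ are twisted, then $\I=0$.

\noindent
{\rm(2)} If \eqref{even} holds, then $\I=\bigoplus_{\sigma_2,\sigma_3=\pm}\I(\sigma_2,\sigma_3)$.
\end{pro}

\begin{proof}
(1) Apply Lemma \ref{poly} with $a=b=h$ and $N=2$. The number $d$ in \eqref{shape} is not an
integer, so $P_3=P$ forces $P=0$. Since $t^2Y(h,t)h$ has constant term $\vac$, we have
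$P(y,y)=R(y)\phi(w)$. Hence $\phi(w)=0$ for all $w$.

(2) By the uniqueness in Lemma \ref{move}, the $T_{qp}$ are linear operators on $\I$ with
$T_{pp}=1$ and $T_{oq}T_{qp}=T_{op}$. As $T_{pq}=T_{qp}$, we get
\[
T_{21}^2=T_{31}^2=1,\qquad T_{21}T_{31}=T_{23}=T_{31}T_{21}.
\]
So $\I$ is the direct sum of the joint eigenspaces of $T_{21}$ and $T_{31}$. By the defining
property of these operators, the eigenspace for $(\sigma_2,\sigma_3)$ is
$\I(\sigma_2,\sigma_3)$.
\end{proof}

\begin{rem}
The only special property of $V$ used in this subsection is that $V^-$ contains a vector $h$
with $Y(h,t)h\in t^{-2}\vac+V[[t]]$. Proposition \ref{dec} therefore holds for Heisenberg and
lattice vertex operator algebras of any positive rank.
\end{rem}

\subsection{Main Theorem}\label{smain}

In the following statement $\epsilon,\eta,\sigma,\tau$ are signs and $0<r,s<k$. The symbol
$[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. Recall that, as
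$V^+$-modules, $V_j\cong V_{-j}=V_{2k-j}$, $V_0=V_0^+\oplus V_0^-$ and $V_k=V_k^+\oplus V_k^-$.

\begin{thm}[Abe]\label{main}
Let $W^1,W^2,W^3$ be irreducible $V_L^+$-modules.

\noindent
{\rm(1)} $N_{W^1W^2}^{W^3}\leq1$.

\noindent
{\rm(2)} $N_{W^1W^2}^{W^3}=1$ exactly when $W^3$ is isomorphic to a direct summand of the module
$W^1\times W^2=W^2\times W^1$ given by the following table.
\begin{enumerate}
\item[\rm(i)] $V_0^\epsilon\times V_r=V_r$, \ and \ $V_0^\epsilon\times M^\eta=M^{\epsilon\eta}$ for
$M=V_0,V_k,F_+,F_-$.
\item[\rm(ii)] $V_k^\epsilon\times V_r=V_{k-r}$, \quad
$V_k^\epsilon\times(V_k^\eta)'=V_0^{\epsilon\eta}$, \quad
$V_k^\epsilon\times(F_\tau^\eta)'=F_\tau^{\epsilon\eta\tau}$.
\item[\rm(iii)] $V_r\times V_s=V_{r+s}\oplus V_{r-s}$, \quad
$V_r\times F_\tau^\eta=F_{(-1)^r\tau}^+\oplus F_{(-1)^r\tau}^-$.
\item[\rm(iv)] $\displaystyle(F_\sigma^\epsilon)'\times F_\tau^\eta=
[\sigma\tau=1]\,V_0^{\epsilon\eta}\ \oplus\ [\sigma\tau=(-1)^k]\,(V_k^{\epsilon\eta\sigma})'\ \oplus
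\bigoplus_{\substack{0<r<k\\(-1)^r=\sigma\tau}}V_r$.
\end{enumerate}

\noindent
{\rm(3)} The contragredient modules are
\[
(V_0^\epsilon)'\cong V_0^\epsilon,\qquad V_r'\cong V_r,\qquad
(V_k^\epsilon)'\cong V_k^{(-1)^k\epsilon},\qquad(F_\tau^\epsilon)'\cong F_{(-1)^k\tau}^\epsilon.
\]
\end{thm}

Parts (1) and (2) are \cite[Theorem 3.4]{A2}, whose nine lists arise by fixing $W^1$ in the
table. (In list (v) of the arXiv version, the repeated pair $(V_L^\pm,V_{\lambda_r+L})$ should
be reversed once, and a reducible $V_{\lambda_r\pm\lambda_s+L}$ stands for its two summands.)
Part (3) is \cite[Proposition 2.8]{A2}.

\subsection{Fusion rules with a factor of untwisted type}\label{sunt}

We first determine the $V$-invariant functionals. The answer is well known for untwisted
modules \cite{DL}, and the same proof covers twisted ones.

\begin{lem}\label{one}
Let $M_1=V_r$, and let $(M_2,M_3)$ be $(V_s,V_t)$ or $(F_\tau,F_\sigma)$, where
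$0\leq r,s,t<2k$. The space of $V$-invariant functionals is spanned by $\phi_{\Y_{r,M_2}}$ if
$M_3=r\cdot M_2$, and is zero otherwise.
\end{lem}

\begin{proof}
The injectivity of $\iota_3$ has the following consequence.
\begin{itemize}
\item[$(*)$] A $c$-invariant functional that vanishes on $u\otimes v\otimes M_3'$ also vanishes
on $c_nu\otimes v\otimes M_3'$ and on $u\otimes c_nv\otimes M_3'$, for all $n$.
\end{itemize}
Take $u=e_{\lambda_r}$. Take $v=e_{\lambda_s}$ in the untwisted case and $v=1$ in the twisted
case. For a $V$-invariant $\phi$, regard $\ell=\phi(u\otimes v\otimes\,\cdot\,)$ as an element of
the product of the weight spaces of $M_3$. By $(*)$ and the irreducibility of $M_1$ and $M_2$,
the vector $\ell$ determines $\phi$. Equation \eqref{res} with $c=h$ and $f=x^n$ gives
\[
h(n)\ell=\la h,\lambda_r\ra\ell\qquad(n\in\nu+\Z,\ n>0).
\]
In the untwisted case it also gives $h(0)\ell=\la h,\lambda_r+\lambda_s\ra\ell$. Thus $\ell$ lies
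in the completion of a single Fock space, $M(1,\lambda_r+\lambda_s)$ or $M(1)(\theta)$. Since
$h(n)=n\,\partial/\partial h(-n)$, it is determined by its constant term. So the space in
question has dimension at most one, and in the untwisted case it is zero unless
$V_t=V_{r+s}$.

By Lemma \ref{exist}, it remains to show that there cannot be nonzero $V$-invariant
functionals $\phi_+$ for $M_3=F_+$ and $\phi_-$ for $M_3=F_-$ at the same time. Suppose there
are. Both are defined on the same space $X$, with the same operators $h^{(p)}(x)$. Scale them
to have the same $\ell\neq0$. By $(*)$ for $c=h$, applied to $\phi_+-\phi_-$, they agree on
$u\otimes M_2\otimes M_3'$. Let $w\in u\otimes1\otimes M_3'$, and let $g_\pm\in A$ have expansions
$\phi_\pm(E^{(p)}(x)w)$. Then $\iota_2g_+=\iota_2g_-$. On the other hand
$\iota_3g_+=-\iota_3g_-$, because $E$ acts on $F_+$ and $F_-$ with opposite signs. So $g_+=0$.
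The coefficient of $x^{-k}$ in $\iota_2g_+$ is $2^{1-2k}\tau\,\phi_+(w)$ by \eqref{top}. Hence
$\ell=0$, a contradiction.
\end{proof}

Now let $W^1,W^2,W^3$ be modules from Theorem \ref{dn}, and let $M_p$ be the module among
$V_0,\dots,V_k,F_+,F_-$ that contains $W^p$. Thus $W^p=M_p^{\epsilon_p}$ for some sign
$\epsilon_p$ if $M_p$ is stable, and $W^p=M_p$ otherwise. Since $W^p$ is a direct summand of
$M_p$, the space $I_{V^+}\fusion{W^1}{W^2}{W^3}$ is a direct summand of
$I_{V^+}\fusion{M_1}{M_2}{M_3}$. So \eqref{inj} and Proposition \ref{dec}(1) give
\begin{equation}\label{odd}
N_{W^1W^2}^{W^3}=0\quad\text{if an odd number of the $W^p$ are of twisted type.}
\end{equation}

\begin{pro}\label{rule}
Suppose that $M_1=V_r$ with $0\leq r\leq k$. Then $N_{W^1W^2}^{W^3}=1$ if both of the following
conditions hold, and $N_{W^1W^2}^{W^3}=0$ otherwise.
\begin{enumerate}
\item[\rm(a)] Either $(M_2,M_3)=(V_s,V_t)$ with $t\equiv\pm r\pm s\pmod{2k}$ for some choice of
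signs, or $(M_2,M_3)=(F_\tau,F_{(-1)^r\tau})$.
\item[\rm(b)] If all three $M_p$ are stable, then $\epsilon_1\epsilon_2\epsilon_3=\kappa(r,M_2)$.
\end{enumerate}
\end{pro}

\begin{proof}
By \eqref{odd} we may assume \eqref{even}. Changing the sign of the action of $V^-$ turns $V_s$
into a module isomorphic to $V_{-s}$, and $F_\tau$ into one isomorphic to $F_\tau$; in both
cases the isomorphism is $\theta$. So by Lemma \ref{one}, $\I(\sigma_2,\sigma_3)$ is a line if
\[
(M_2,M_3)=(V_s,V_t)\ \text{ with }\ r+\sigma_2s\equiv\sigma_3t,\qquad\text{or}\qquad
(M_2,M_3)=(F_\tau,F_{(-1)^r\tau}),
\]
and is zero otherwise. Each of these lines lies in the image of \eqref{inj}. By Proposition
\ref{dec}(2), the map \eqref{inj} is therefore bijective, and $\I\neq0$ exactly when (a) holds.
Assume (a) from now on.

For each stable $M_p$, let $\theta_p$ act on $X$ through $\theta$ on the $p$-th factor. This
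defines an action of $\Gamma=(\Z/2\Z)^n$ on $\I$, where $n$ is the number of stable $M_p$.
Under \eqref{inj}, $I_{V^+}\fusion{W^1}{W^2}{W^3}$ is the eigenspace for the character
$\chi:\theta_p\mapsto\epsilon_p$.

Since $\theta_p$ anticommutes with $a^{(p)}(x)$ for $a\in V^-$, the group $\Gamma$ permutes the
lines $\I(\sigma_2,\sigma_3)$: the element $\theta_2$ changes $\sigma_2$, the element $\theta_3$
changes $\sigma_3$, and $\theta_1$ changes both. This action is transitive. In the twisted case
this holds because $M_2$ and $M_3$ are stable. In the untwisted case, suppose that two
solutions of $r+\sigma_2s\equiv\sigma_3t$ differ in $\sigma_2$ only, in $\sigma_3$ only, or in both.
Then $2s$, $2t$ or $2r$ respectively is divisible by $2k$, so the required $\theta_p$ belongs
to $\Gamma$.

Thus the representation $\I$ is induced from one line. By Frobenius reciprocity, $\chi$ occurs
once if the stabilizer of that line acts on it by $\chi$, and does not occur otherwise. If
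$n<3$, the stabilizer is trivial. If $n=3$, it is generated by $\theta_1\theta_2\theta_3$, which
acts on $\I(+,+)=\C\phi_{\Y_{r,M_2}}$ by $\kappa(r,M_2)$ according to Lemma \ref{exist}. This is
condition (b).
\end{proof}

\subsection{Fusion rules for two factors of twisted type}\label{stw}

The remaining fusion rules follow by symmetry once the contragredient modules are known.

\begin{proof}[Proof of Theorem \ref{main}{\rm(3)}]
The module $V^+$ is self-dual, being the only irreducible module with a nonzero vector of
weight $0$. For irreducible $W$ and $U$, Proposition \ref{sym} then gives
$N_{WU}^{V^+}=N_{V^+W}^{U'}$. By Proposition \ref{rule}, the right side is nonzero only if
$U'\cong W$. The same proposition shows that the left side is $1$ for
\[
(W,U)=(V_0^\epsilon,V_0^\epsilon),\quad(V_r,V_r),\quad(V_k^{(-1)^k\epsilon},V_k^\epsilon).
\]
This proves the first three isomorphisms.

In particular, duality preserves the set of untwisted type modules, and hence also the set of
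twisted type modules. Comparing lowest weights, we find $(F_\tau^\epsilon)'\cong F_\sigma^\epsilon$
for some $\sigma$. As $E$ is primary of weight $k$, the operator $E_{k-1}$ on a contragredient
module is $(-1)^k$ times the transpose of $E_{k-1}$. So $\sigma=(-1)^k\tau$ by \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)} and {\rm(2)}]
If $W^1$ or $W^2$ is of untwisted type, we may assume by Proposition \ref{sym} that $W^1$ is.
Proposition \ref{rule} gives (1) in this case. Together with (3) and the values of $\kappa$,
its cases $r=0$, $r=k$ and $0<r<k$ give rows (i), (ii) and (iii).

By (3), it remains to treat $W^1=(F_\sigma^\epsilon)'$ and $W^2=F_\tau^\eta$. If $W^3$ is of twisted
type, the fusion rule is zero by \eqref{odd}. Otherwise $U=(W^3)'$ is of untwisted type, and
Proposition \ref{sym} gives
\[
N_{W^1W^2}^{W^3}=N_{U\,F_\tau^\eta}^{F_\sigma^\epsilon}.
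\]
By Proposition \ref{rule} this number is at most $1$, and it equals $1$ in exactly the
following cases: $U=V_0^{\epsilon\eta}$ and $\sigma=\tau$; $U=V_k^{\epsilon\eta\sigma}$ and
$\sigma=(-1)^k\tau$; $U=V_r$ with $0<r<k$ and $\sigma=(-1)^r\tau$. This is row (iv).
\end{proof}

\end{document}
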